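# Monochromatic progressions in three-colourings of abelian groups: the sharp constant, extremal colourings and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rué and Spiegel proved by a flag algebra computation that the minimum density of monochromatic 3-term progressions in 3-colourings of $\mathbb F_3^n$ is $1/27$, and asked for a stability theorem. We prove, without a computer, that the lower bound $1/27$ holds in every finite abelian group, and for every translation-invariant three-variable equation over every finite field. For progressions we determine all extremal colourings of all finite abelian groups and prove stability with the optimal linear dependence. For abelian groups whose order has no prime factor at most $53$, we raise the known lower bound from $1/30$ to $1/23$.

## 1. Introduction

Let $G$ be a finite abelian group. A *pattern* is a triple $P=(a,b,c)$ of endomorphisms of $G$ with $a+b+c=0$. Its *instances* are the triples
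$$(x_1,x_2,x_3)=(x,\;x+ad,\;x+ad+bd),\qquad (x,d)\in G^2 .$$
Thus $x_2-x_1=ad$, $x_3-x_2=bd$ and $x_1-x_3=cd$. Three-term progressions are the instances of $\mathrm{AP}=(1,1,-2)$. We call $P$ *invertible* if $a,b,c$ are automorphisms.

For a colouring $\gamma:G\to\mathbb F_3$, let $M_P(\gamma)$ be the proportion of pairs $(x,d)\in G^2$ whose instance is monochromatic.

An *invariant equation* over $\mathbb F_q$ is an equation $L:\lambda_1x_1+\lambda_2x_2+\lambda_3x_3=0$ with nonzero coefficients summing to zero. Its solutions in $\mathbb F_q^n$ are parametrised bijectively by the invertible pattern $P=(\lambda_3,\lambda_1,\lambda_2)$. Solutions with repeated entries are asymptotically negligible, so the Rado multiplicity of [RS] is
$$m_{q,3}(L)=\lim_{n\to\infty}\ \min_{\gamma:\mathbb F_q^n\to\mathbb F_3}M_P(\gamma).$$

### Previous results

The main theorem of Rué and Spiegel [RS, Theorem 1.2] is $m_{3,3}(\text{3-AP})=1/27$. Their proof checks a semidefinite certificate by computer on the 140 isomorphism classes of colourings of $\mathbb F_3^2$, and is specific to $\mathbb F_3^n$. They leave stability open, and they raise the problem of extending their method to other groups [RS, Section 5].

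For other groups, the best general bound I know of is due to Cameron, Cilleruelo and Serra [CCS]. As quoted by Montejano and Serra [MS, Section 4], it gives $M_{\rm AP}(\gamma)\ge 1/30$ when every prime factor of $|G|$ exceeds $53$. That result also covers non-abelian groups, which we do not treat.

### New results

**Theorem 1.** *Let $G$ be any finite abelian group, and let $P$ be $\mathrm{AP}$ or any invertible pattern. If $\gamma:G\to\mathbb F_3$ has colour classes of densities $\alpha_0,\alpha_1,\alpha_2$, then*
$$M_P(\gamma)\ \ge\ \frac1{27}+\sum_{j}\Big(\alpha_j-\frac13\Big)^2 .$$

Groups of even order, where $\mathrm{AP}$ is not invertible, are included.

Call a colouring *standard* if it has the form
$$\gamma=\ell_1^2+\ell_2^2+\ell_3+k,$$
where $(\ell_1,\ell_2,\ell_3):G\to\mathbb F_3^3$ is a surjective homomorphism and $k\in\mathbb F_3$.

**Theorem 2.** *Let $G$ be any finite abelian group. Then $M_{\rm AP}(\gamma)=1/27$ if and only if $\gamma$ is standard. If $M_{\rm AP}(\gamma)\le 1/27+\varepsilon$ with $0\le\varepsilon\le10^{-5}$, then $G$ has a standard colouring that differs from $\gamma$ on at most $324\,\varepsilon|G|$ points.*

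The case $G=\mathbb F_3^n$ solves the stability problem of [RS]. Theorems 1 and 2 also show that $\mathbb F_3^3$ is the only abelian group of odd order at least $27$ that is a union of three progression-free sets, since such a partition has $M_{\rm AP}=1/|G|$.

The next two theorems give larger constants in other settings.

**Theorem 3.** *Let $L$ be an invariant equation over $\mathbb F_q$. If $q$ is a power of $3$ and the three coefficients are equal, then $m_{q,3}(L)=1/27$. In every other case, $m_{q,3}(L)\ge 1/27+1/3000$.*

**Theorem 4.** *Let $p$ be the least prime factor of $|G|>1$, and let $P$ be invertible. Then every $\gamma:G\to\mathbb F_3$ satisfies*
$$M_P(\gamma)\ \ge\ \frac{13-\sqrt{88+108/p}}{81}.$$
*In particular, $M_{\rm AP}(\gamma)>1/23$ when $p>53$. As $p\to\infty$, the bound tends to $(13-2\sqrt{22})/81=0.04468\ldots$.*

Section 7 also lowers the upper bound of [RS] for Schur triples in 3-colourings of $\mathbb F_2^n$ from $1/16$ to $1/17$. We do not improve their bounds for 4-term progressions.

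Beyond elementary facts, the only outside result used is Kneser's theorem, in the proof of Theorem 4.

## 2. Proof of Theorem 1

Throughout, $P$ is $\mathrm{AP}$ or invertible, and $M=M_P(\gamma)$. Expectations and norms use the uniform probability measure $\mu$. Put $\omega=e^{2\pi i/3}$ and
$$F=\omega^\gamma,\qquad \rho(d)=\mathbb E_xF(x+d)\overline{F(x)},\qquad w(d)=\frac{\rho(ad)+\rho(bd)+\rho(cd)}3 .$$
For a character $\chi$ of $G$, write $\widehat F(\chi)=\mathbb E F\overline\chi$. Then $\rho=\sum_\chi|\widehat F(\chi)|^2\chi$.

### A cancellation identity

For an instance $(x_1,x_2,x_3)$, consider the colour differences
$$u_1=\gamma(x_2)-\gamma(x_1),\quad u_2=\gamma(x_3)-\gamma(x_2),\quad u_3=\gamma(x_1)-\gamma(x_3).$$
They sum to zero in $\mathbb F_3$, so they are either all equal or all distinct. They are all equal exactly when $\gamma(x_1)+\gamma(x_2)+\gamma(x_3)=0$, that is, when the instance is monochromatic or uses all three colours. Define
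$$f_j(d)=\Pr_x[u_1=u_2=u_3=j],\qquad Z(d)=\sum_{j\in\mathbb F_3}f_j(d),\qquad z=\mathbb E Z .$$

We have $w(d)=\frac13\mathbb E_x(\omega^{u_1}+\omega^{u_2}+\omega^{u_3})$, and the sum in brackets vanishes when the $u_i$ are distinct. Hence
$$w(d)=\sum_j f_j(d)\,\omega^j,\qquad\text{so}\qquad |w(d)|\le Z(d)\le1. \tag{1}$$

It follows that $f_0=(Z+2\operatorname{Re}w)/3$. The Fourier expansion of $\rho$ shows that $\mathbb Ew$ is real and at least $|\mathbb EF|^2=\frac32\sum_j(\alpha_j-\frac13)^2$. Therefore
$$M=\mathbb Ef_0\ \ge\ \frac z3+\sum_j\Big(\alpha_j-\frac13\Big)^2. \tag{2}$$
For invertible patterns, (2) is a form of the known identity relating monochromatic and rainbow triples; see [CCS] and [MS, Theorem 2].

It remains to prove $z\ge1/9$.

### The main inequality

Put
$$T=\mathbb E_{x,d}F(x_1)F(x_2)F(x_3),\qquad \Delta=z-\|w\|_2^2 .$$
By (1), $\Delta\ge0$. The product defining $T$ equals $1$ with probability $z$, and otherwise has real part $-1/2$. Thus
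$$\operatorname{Re}T=\frac{3z-1}2. \tag{3}$$

**Lemma 5.** *We have $\Delta\le4(z-|T|^2)$. If $P$ is invertible, then also*
$$\|w\|_2^2\ \ge\ \tfrac13\|\rho\|_2^2+\tfrac23|T|^2\ \ge\ |T|^2. \tag{4}$$

*Proof.* First let $P$ be invertible. By Cauchy–Schwarz in $x$,
$$|T|^2\le\mathbb E_{x,d,e}\,F(x+ad+ae)\overline{F(x+ad)}\,F(x-cd-ce)\overline{F(x-cd)} .$$
Since $b$ is invertible, the pair $(x+ad,x-cd)$ is uniform on $G^2$. So the right side equals
$$\mathbb E_e\,\rho(ae)\overline{\rho(ce)}=\langle\rho\circ a,\rho\circ c\rangle .$$
By cyclic symmetry, all three pairwise inner products of $\rho\circ a,\rho\circ b,\rho\circ c$ are real and at least $|T|^2$. Each of these functions has norm $\|\rho\|_2$, so $\|\rho\|_2^2\ge|T|^2$ as well. Expanding $\|w\|_2^2$ gives (4). Hence $0\le\Delta\le z-|T|^2$, which proves the lemma in this case.

Now let $P=\mathrm{AP}$, with $G$ arbitrary. Define four probability vectors on the dual group:
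$$A_\chi=|\widehat F(\chi)|^2,\qquad B_\chi=\sum_{\xi:\ \xi^{-2}=\chi}A_\xi,\qquad W_\chi=\frac{2A_\chi+B_\chi}3,\qquad S_\chi=\frac{A_\chi+5B_\chi}6 .$$
Then $W_\chi\le4S_\chi$. Also $W_\chi=\widehat w(\chi)$, so (1) gives $W_\chi\le\mathbb E|w|\le z$.

We claim that $B_\chi\sqrt{A_\chi}\le S_\chi\sqrt{W_\chi}$. This is trivial if $W_\chi=0$. Otherwise, by homogeneity, take $W_\chi=1$ and write $A_\chi=s^2$, $B_\chi=3-2s^2$ with $s\ge0$. The right side minus the left side is
$$\frac{5-3s^2}{2}-s(3-2s^2)=\frac{(s-1)^2(4s+5)}2\ge0 .$$

Fourier expansion gives $T=\sum_\xi\widehat F(\xi)^2\widehat F(\xi^{-2})$. Hence
$$|T|\le\sum_\chi B_\chi\sqrt{A_\chi}\le\sum_\chi S_\chi\sqrt{W_\chi}\le\Big(\sum_\chi S_\chi W_\chi\Big)^{1/2}.$$
By Parseval's identity,
$$\Delta=\sum_\chi W_\chi(z-W_\chi)\le4\sum_\chi S_\chi(z-W_\chi)\le4(z-|T|^2).\qquad\square$$

Lemma 5 and (3) give
$$0\le\Delta\le4z-(3z-1)^2=(9z-1)(1-z). \tag{5}$$
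Thus $z\ge1/9$, and Theorem 1 follows from (2). $\square$

## 3. Near-extremal colourings have a subgroup of almost-periods

For $(d,j)\in G\times\mathbb F_3$, let
$$\kappa(d,j)=\Pr_x[\gamma(x+d)\ne\gamma(x)+j].$$
This function is even and subadditive on the group $G\times\mathbb F_3$. It satisfies
$$\operatorname{Re}(\omega^{-j}\rho(d))=1-\tfrac32\kappa(d,j). \tag{6}$$
Consequently
$$N(d,j):=1-\operatorname{Re}(\omega^{-j}w(d))=\tfrac12\big(\kappa(ad,j)+\kappa(bd,j)+\kappa(cd,j)\big)$$
is also even and subadditive, with $N(0,0)=0$ and $N(0,\pm1)=3/2$. Set
$$\nu(d)=\min_jN(d,j),\qquad h(d)=1-\nu(d)=\max_j\operatorname{Re}(\omega^{-j}w(d)).$$
Then $\nu$ is even and subadditive on $G$, with $\nu(0)=0$. Also $0\le h\le|w|\le Z\le1$.

By (1), $|w|^2=\sum_jf_j\operatorname{Re}(\omega^{-j}w)\le hZ$. Therefore
$$\mathbb E[Z\nu]\le\Delta. \tag{7}$$

The next lemma uses a gap argument of the kind familiar from near-equality in Young's inequality (compare [Fo]).

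**Lemma 6.** *Suppose $M\le1/27+1/3000$, and put $\delta=z-1/9$. Then $0\le\delta\le3(M-1/27)\le10^{-3}$. Moreover, there are a subgroup $H$ of index $9$ and a nonzero homomorphism $\varphi:H\to\mathbb F_3$ such that*
$$\mathbb E_{d\in H}\,N(d,\varphi(d))\le108\,\delta .$$

*Proof.* The bounds on $\delta$ follow from (2) and (5). By (5), we also have $\Delta\le8\delta\le1/125$.

*The subgroup.* Let $U=\{\nu\le1/6\}$. By (7), $z\le\mu(U)+6\Delta$.

Suppose that $1/3<\nu(d)\le2/3$ for some $d$. On $d+U$ we then have $1/6<\nu\le5/6$, so $Z\nu\ge(1-\nu)\nu\ge5/36$ there. By (7), $\mu(U)\le36\Delta/5$. Hence
$$z\le\frac{66}{5}\Delta\le\frac{66}{625}<\frac19,$$
a contradiction. So $\nu$ takes no value in $(1/3,2/3]$. By subadditivity, $H=\{\nu\le1/3\}$ is a subgroup.

*Its index.* Outside $H$ we have $\nu>2/3$, and on $H$ we have $Z\ge2/3$. Thus (7) gives
$$\mathbb E[Z1_{G\setminus H}]\le12\delta,\qquad \mathbb E[(1-Z)1_H]\le\mathbb E[\nu1_H]\le12\delta. \tag{8}$$
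So $|\mu(H)-z|\le12\delta$, and
$$\tfrac1{10}<\tfrac19-11\delta\le\mu(H)\le\tfrac19+13\delta<\tfrac18 .$$
Hence $H$ has index $9$.

*The homomorphism.* For $d\in H$, choose $\varphi(d)$ with $N(d,\varphi(d))=\nu(d)$. For $d,d'\in H$, evenness and subadditivity give
$$N\big(0,\ \varphi(d)+\varphi(d')-\varphi(d+d')\big)\le1<\tfrac32 .$$
So $\varphi$ is a homomorphism. The stated average bound follows from (8).

If $\varphi$ were zero, then $f_0\ge\operatorname{Re}w\ge2/3$ on $H$. This would give $M\ge2/27$, contrary to the hypothesis. $\square$

## 4. Proof of Theorem 2

For a standard colouring,
$$\gamma(x)+\gamma(x+d)+\gamma(x+2d)=-\ell_1(d)^2-\ell_2(d)^2 .$$
This vanishes only if $\ell_1(d)=\ell_2(d)=0$. In that case the progression is monochromatic exactly when $\ell_3(d)=0$. So $M_{\rm AP}(\gamma)=1/27$.

It remains to prove the stability assertion, whose case $\varepsilon=0$ is the converse. Assume $M\le1/27+\varepsilon$ with $\varepsilon\le10^{-5}$. Take $H$, $\varphi$ and $\delta\le3\varepsilon$ from Lemma 6.

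**Step 1: making the almost-periods exact.** For $\mathrm{AP}$ we have $\kappa\le N$. Hence
$$\Pr_{x\in G,\,d\in H}[\gamma(x+d)\ne\gamma(x)+\varphi(d)]\le108\delta .$$
In each coset of $H$, choose a point $x_0$ for which the failure probability over $d\in H$ is least. Define $\gamma'(x_0+d)=\gamma(x_0)+\varphi(d)$ for $d\in H$. Then $\gamma'$ differs from $\gamma$ on a set of density at most $108\delta\le324\varepsilon$, and
$$\gamma'(x+d)=\gamma'(x)+\varphi(d)\qquad(x\in G,\ d\in H). \tag{9}$$
We will show that $\gamma'$ is standard.

Let $D(x,d)=\gamma'(x)+\gamma'(x+d)+\gamma'(x+2d)$. By (9), $D$ depends only on the cosets $x+H$ and $d+H$. It vanishes on the $9$ pairs of cosets with $d\in H$, out of $81$ pairs in all. Each term of a random progression is uniform on $G$, so
$$\Pr[D=0]\le z+3\cdot108\delta=\tfrac19+325\delta<\tfrac{10}{81}.$$
Therefore
$$D(x,d)\ne0\quad\text{whenever }d\notin H. \tag{10}$$

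**Step 2: if $3d\in H$, then $\varphi(3d)=0$.** This is clear for $d\in H$, so let $d\notin H$. The function $\partial(x)=\gamma'(x+d)-\gamma'(x)$ is $H$-periodic, and
$$\partial(x+d)-\partial(x)=D(x,d)\ne0 .$$
Thus $\partial(0),\partial(d),\partial(2d)$ are the three distinct elements of $\mathbb F_3$, and their sum is zero. That sum telescopes to $\varphi(3d)$.

**Step 3: $G/H$ is not cyclic.** Suppose $g+H$ generates $G/H$. Step 2, applied to $3g$, gives $\varphi(9g)=0$. So $k\mapsto\gamma'(kg)$ defines a colouring of $\mathbb Z_9$. By (10), each of its $72$ progressions with nonzero difference has exactly one pair of equally coloured terms.

Let $n_0,n_1,n_2$ be the sizes of the colour classes. Each ordered pair of distinct points occurs exactly once in each of the three pairs of positions. Hence $3\sum_jn_j(n_j-1)=72$, that is,
$$n_0^2+n_1^2+n_2^2=33. \tag{11}$$

No colour class contains a whole residue class modulo $3$. We claim that a colour class with two points in one residue class cannot meet both other residue classes. Translate so that the two points are $3$ and $6$. If the colour class contains some $y\equiv1\pmod3$, then it must avoid $6-y$, $3-y$ and $2y-3=-y$. These are all the elements congruent to $2$ modulo $3$, which proves the claim.

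So a colour class with at least four points has exactly four, two in each of two residue classes. There is at most one such colour class. The sizes are therefore $(4,3,2)$ or $(3,3,3)$ in some order. Both contradict (11).

**Step 4: identifying the colouring.** We now have $G/H\cong\mathbb F_3^2$. By Step 2, $G/\ker\varphi$ has exponent $3$, and it has order $27$. Choose coordinates $(u,v,t)$ on it so that $H/\ker\varphi$ is the $t$-axis and $\varphi(0,0,t)=t$. By (9),
$$\gamma'=R(u,v)+t$$
for some $R:\mathbb F_3^2\to\mathbb F_3$. By (10), $R$ has nonzero sum on every affine line.

Let $\sigma$ be the sum of all values of $R$. The sums on three parallel lines add up to $\sigma$. So do the sums on the four lines through any point.

Suppose $\sigma\ne0$, and call a line *negative* if its sum is $-\sigma$. Then each of the four parallel classes contains exactly one negative line, and each point lies on either $0$ or $3$ negative lines. Fix a negative line. Each of the other three negative lines meets it exactly once, but each of its points lies on $0$ or $2$ of them. This is impossible by parity.

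Hence $\sigma=0$, and so parallel lines have equal sums. Write $R=\sum_{0\le i,j\le2}c_{ij}u^iv^j$. For fixed $v$, the sum over $u$ is $-(c_{20}+c_{21}v+c_{22}v^2)$. It does not depend on $v$, so $c_{21}=c_{22}=0$. Likewise $c_{12}=0$.

Thus $R$ is a quadratic form $Q$ plus an affine function. Its sum on a line with direction $d$ is $-Q(d)$, so $Q(d)\neq0$ for $d\ne0$. Diagonalising gives $Q=\pm(u^2+v^2)$. Since $-(u^2+v^2)=(u+v)^2+(u-v)^2$, we may take the plus sign. Absorbing the linear part of $R$ into $t$ shows that $\gamma'$ is standard. $\square$

**The linear dependence is optimal.** Two distinct standard colourings differ by a nonzero polynomial of degree at most $2$ on the $\mathbb F_3$-space $G/3G$. They therefore differ on at least a third of $G$. Recolour a proportion $\eta<1/6$ of a standard colouring. The result has $M_{\rm AP}\le1/27+3\eta$, and it differs from every standard colouring on at least $\eta|G|$ points.

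## 5. Proof of Theorem 3

If $q=3^k$ and the coefficients are equal, the solutions of $L$ are the progressions in $\mathbb F_3^{kn}$. Theorems 1 and 2 give the value $1/27$.

Conversely, let $P=(a,b,c)$ with $a,b,c\in\mathbb F_q^\times$, and suppose some colouring of $G=\mathbb F_q^n$ has $M\le1/27+1/3000$. It suffices to show that $a=b=c$, since then $3a=0$.

Take $H,\varphi,\delta$ from Lemma 6, and consider the subgroup
$$K=\big\{\big(ad_1+bd_2+cd_3,\ \varphi(d_1+d_2+d_3)\big):d_1,d_2,d_3\in H\big\}$$
of $G\times\mathbb F_3$. By subadditivity and Lemma 6,
$$\mathbb E_K\,\kappa\le216\delta<\tfrac29. \tag{12}$$
Let $H'=aH+bH+cH$ be the projection of $K$ to $G$. By (6) and (12), $\mathbb E_{H'}|\rho|>2/3$. Hence $\|\rho\|_2^2>\frac49\mu(H')$. On the other hand, (3), (4) and $\|w\|_2^2\le z$ give
$$\|\rho\|_2^2\le3z-\tfrac12(1-3z)^2\le\tfrac19+5\delta<\tfrac4{27}.$$
So $H'$ has index greater than $3$. It contains the index-$9$ subgroups $aH,bH,cH$, and therefore equals each of them.

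Suppose $a\ne b$. Then $(a-b)H$ is contained in $H'$ and has the same size, so it equals $H'$. Taking $d_2=-d_1$ and $d_3=0$ shows that $K\supseteq H'\times\{0\}$. Since $\varphi\ne0$, it follows that $K=H'\times\mathbb F_3$. But $\sum_j\kappa(d,j)=2$ for every $d$, so $\mathbb E_K\kappa=2/3$. This contradicts (12).

Thus $a=b$, and in the same way $b=c$. $\square$

## 6. Proof of Theorem 4

If $z\ge2/9$, then $M\ge2/27$ by (2), and we are done. Assume $z<2/9$. We will prove
$$\|w\|_2^2\le\frac23z+\frac1{3p}. \tag{13}$$

Fix $d$, and choose $j$ with $h=\operatorname{Re}(\omega^{-j}w)$. By (1),
$$Z-h=\tfrac32(f_{j+1}+f_{j+2}),\qquad |\operatorname{Im}(\omega^{-j}w)|\le\tfrac{\sqrt3}2(f_{j+1}+f_{j+2}).$$
Since $0\le Z-h\le1$, we obtain
$$|w|^2\le h^2+\tfrac13(Z-h)^2\le h^2+\tfrac23(Z-h).$$
Put $\beta(u)=\mu\{\nu\le u\}=\mu\{h\ge1-u\}$ for $0\le u\le1$. Averaging over $d$ gives
$$\|w\|_2^2-\tfrac23z\le\mathbb E\big[h^2-\tfrac23h\big]=\frac23\int_0^1(2-3u)\beta(u)\,du. \tag{14}$$

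Kneser's theorem [TV, Theorem 5.5] states that nonempty sets $X,Y\subseteq G$ satisfy $|X+Y|\ge|X|+|Y|-|J|$, where $J$ is the stabiliser of $X+Y$. Either $X+Y=G$ or $|J|\le|G|/p$. Since $\nu$ is subadditive,
$$\beta(u+v)\ge\min\{1,\ \beta(u)+\beta(v)-1/p\}\qquad(u,v\ge0,\ u+v\le1).$$
It follows that
$$\psi(u)=\min\{\beta(u)-1/p,\ (1-1/p)u\}$$
satisfies $\psi(u+v)\ge\psi(u)+\psi(v)$ on the same triangle. Integrating this inequality over the triangle gives $\int_0^1u\psi(u)\,du\ge2\int_0^1(1-u)\psi(u)\,du$, that is,
$$\int_0^1(2-3u)\psi(u)\,du\le0. \tag{15}$$

We claim that $\psi=\beta-1/p$ on $(0,2/3]$. Otherwise $\psi(u)=(1-1/p)u$ for some $u$ in this interval. Some positive integer multiple $v$ of $u$ lies in $[1/3,2/3]$. Superadditivity gives $\beta(v)\ge1/p+(1-1/p)v\ge v$. Then
$$z\ge\mathbb Eh\ge(1-v)\beta(v)\ge v(1-v)\ge\tfrac29,$$
a contradiction.

On $[2/3,1]$ we have $2-3u\le0$ and $\psi\le\beta-1/p$. Together with the claim and (15), this gives
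$$\int_0^1(2-3u)\big(\beta(u)-1/p\big)\,du\le0 .$$
Since $\int_0^1(2-3u)\,du=1/2$, inequality (13) follows from (14).

By (3), (4) and (13),
$$\frac{(1-3z)^2}4\le\frac23z+\frac1{3p},\qquad\text{that is,}\qquad27z^2-26z+3-\frac4p\le0 .$$
Hence $z\ge(13-\sqrt{88+108/p})/27$, and (2) gives the stated bound.

Finally, if $p>53$, then $\mathrm{AP}$ is invertible and $p\ge59$. Since $88+108/59<(218/23)^2$, the bound exceeds $(13-218/23)/81=1/23$. $\square$

## 7. Schur triples over $\mathbb F_2$

For the equation $x_1+x_2=x_3$, Rué and Spiegel proved $0.041258\le m_{2,3}(\mathrm{Schur})\le1/16$ [RS, Section 4.3]. We improve the upper bound by iterating the Greenwood–Gleason colouring [GG], in the spirit of the iterated blow-ups in [RS].

**Proposition 7.** $m_{2,3}(\mathrm{Schur})\le1/17$.

*Proof.* Let $C$ be the subgroup of order $5$ in $\mathbb F_{16}^\times$. Suppose that $\zeta$ and $1+\zeta$ both lie in $C$. Then
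$$1=(1+\zeta)^5=(1+\zeta)(1+\zeta^4)=\zeta+\zeta^{-1},$$
so $\zeta$ has order $3$, which is impossible. Hence each of the three cosets of $C$ is sum-free.

Colour each nonzero vector of $\mathbb F_{16}^k\cong\mathbb F_2^{4k}$ by the coset containing its first nonzero coordinate. Give the zero vector a uniformly random colour. A uniformly random vector then has a uniformly random colour. Let $s_k$ be the expected proportion of monochromatic triples $(x,y,x+y)$.

There are $256$ possibilities for the first coordinates of such a triple.

- In $210$ of them, all three are nonzero, and the triple is not monochromatic.
- In $45$ of them, exactly one is zero and the other two are equal. The triple is then monochromatic with probability $1/3$.
- In the remaining one, all three are zero, and the probability is $s_{k-1}$.

Thus $s_k=(15+s_{k-1})/256$, and $s_k\to15/255=1/17$. $\square$
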